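\documentclass[10pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{note}{Note}[section]
\newtheorem*{Qc}{Qc $\lambda$-lemma}
\newtheorem*{Slod}{Slodkowski's $\lambda$-lemma}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\T}{{\mathbb T}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\De}{{\Delta}}
\newcommand{\la}{{\lambda}}
\newcommand{\eps}{{\varepsilon}}
\newcommand{\di}{\partial}
\newcommand{\sm}{\setminus}
\newcommand{\MM}{{\cal M}}
\newcommand{\TT}{{\cal T}}
\newcommand{\CC}{{\cal C}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Res}{\operatorname{Res}}

\begin{document}

\title{$\la$-Lemma over Riemann surfaces\\ and the genus of the parameter space}
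\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that Slodkowski's $\la$-lemma, for motions with trivial monodromy,
holds over a bordered Riemann surface if and only if the surface has genus zero.
This disproves the assertion, found in the literature, that monodromy is the only
obstruction to extending a holomorphic motion over a Riemann surface.
The same construction shows that the $\la$-lemma fails over balls and polydisks
of every dimension at least two.
\end{abstract}

\section{Introduction}

A {\it holomorphic motion} of a set $E\subset\hat\C$ over a pointed complex
manifold $(X,x_0)$ is a family of injections $h_x:E\to\hat\C$ that starts at the
identity and moves each point holomorphically in $x$. When $X$ is the disk, every
such motion comes from a motion of the whole sphere. This is Slodkowski's theorem
\cite{Sl}. It completed the work on the $\la$-lemma that began in \cite{MSS,L} and
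was continued in \cite{BR,ST}.

Over a multiply connected Riemann surface there is a topological obstruction: the
points of $E$ may get braided as $x$ goes around a loop. The problem of finding all
the obstructions goes back to Chirka \cite{C}, who proposed a criterion in terms of
winding numbers. Beck, Jiang, Mitra and Shiga \cite{BJMS} showed that the whole
{\it monodromy} of the motion has to be trivial, and the question became whether
this is enough. In terms of Teichm\"uller Theory, it asks whether a holomorphic map
from a Riemann surface to a Teichm\"uller space lifts to a holomorphic family of
Beltrami forms. An affirmative answer over every hyperbolic Riemann surface is
asserted by Gardiner and Jiang \cite{GJ} (for finite sets with a guiding isotopy),
by Jiang and Mitra \cite{JM}, and by Shiga \cite{Sh}.

In this paper we show that the answer is negative, and we settle the question for
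each parameter surface of finite topological type (Theorem \ref{main}).
Trivial monodromy is sufficient when $X$ has genus zero. It is insufficient over
{\it every} bordered surface of positive genus, whatever its complex structure, and
even for finite sets. In particular, the assertions just quoted are false in
positive genus. The counterexamples are explicit. For instance, over the bordered torus
\begin{equation}\label{torus}
 X=\{(\la,y):\ y^2=\la(4\la^2-1)(4-\la^2),\ |\la|<1\},\qquad x_0=(0,0),
\end{equation}
and for small $\eps>0$, the maps
\begin{equation}\label{example}
 z\mapsto z+(1-\eps^{3/2})\frac{\la}{z}+i\eps\,\frac{y}{z^2}
\end{equation}
form a holomorphic motion of the unit circle that cannot be extended to its center.

Our setting is related to the work of Firsova and Lyubich \cite{FL}. They regard a
family of bordered surfaces with holomorphically moving boundary as a holomorphic
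curve in the Teichm\"uller space, and they obtain a motion of the surfaces by lifting
this curve. Their base is the disk, where a lift always exists. The same
correspondence makes sense over other bases. A family of disks with moving boundary has
no monodromy over any base, and a lift provides a holomorphic section through each
of its points. We build a family whose fibers over $\di X$ are thin neighborhoods of
slightly bent segments. A section must then nearly solve a Riemann--Hilbert problem,
and in positive genus this problem has a cokernel. The role of the genus is
reminiscent of automatic transversality for holomorphic curves \cite{HLS}.

The positive half of the theorem is Chirka's argument, which we include for
completeness. The negative half is the new one. In the last section we apply its
proof to parameter spaces of higher dimension.

\section{Background}

\subsection{Notations}
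We write $\De$ for the unit disk, $\T$ for the unit circle, and
$\De^*=\hat\C\sm\bar\De$. The Cauchy transform of a bounded function $\alpha$ with
compact support is
$\CC\alpha(x)=\frac1\pi\int\frac{\alpha(\xi)}{x-\xi}\,dA(\xi)$.
It is H\"older continuous, vanishes at $\infty$, and satisfies
$\bar\di\,\CC\alpha=\alpha$. All manifolds are connected.

\subsection{$\la$-lemma}

\begin{definition}
Let $E\subset\hat\C$ contain at least three points. A holomorphic motion of $E$ over
$(X,x_0)$ is a family of injections $h_x:E\to\hat\C$, $x\in X$, such that
$h_{x_0}$ is the inclusion and $x\mapsto h_x(z)$ is holomorphic for each $z\in E$.
\end{definition}

Using M\"obius maps, we can always {\it normalize} a motion so that $0,1,\infty$
belong to $E$ and stay fixed.

\begin{Qc}[\cite{MSS,L,BR}]
A holomorphic motion extends to $\bar E$ and is jointly continuous in $(x,z)$.
If $E=\hat\C$, then $h_x$ is quasiconformal, its Beltrami form depends
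holomorphically on $x$, and its dilatation is bounded in terms of the Kobayashi
distance from $x_0$ to $x$.
\end{Qc}

\begin{Slod}[\cite{Sl}]
Every holomorphic motion over $\De$ extends to a holomorphic motion of $\hat\C$
over $\De$.
\end{Slod}

Let $M_{0,n}$ be the space of ordered $n$-tuples of distinct points of $\hat\C$
modulo M\"obius maps. Its universal cover is the Teichm\"uller space $\TT_{0,n}$,
a bounded domain in $\C^{n-3}$. Each $n$-tuple of distinct points of $E$ gives a
holomorphic map $X\to M_{0,n}$.

\begin{definition}
A motion has trivial monodromy if all these maps are trivial on $\pi_1(X)$, that
is, if they lift to $\TT_{0,n}$.
\end{definition}

This condition is necessary for an extension to $\hat\C$. Indeed, multiplying the
Beltrami forms of an extension by $s\in[0,1]$ contracts the maps $X\to M_{0,n}$.

\subsection{Elements of Teichm\"uller Theory}
We refer to \cite{Teich} for the following facts. Let $\MM$ be the open unit ball of
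$L^\infty(\De)$. For $\mu\in\MM$, let $w^\mu$ be the quasiconformal map of $\hat\C$
that has Beltrami form $\mu$ on $\De$, is conformal on $\De^*$, and is normalized by
$w^\mu(z)=z+O(1/z)$. The {\it universal Teichm\"uller space} $\TT$ is the set of
restrictions $w^\mu|_{\De^*}$. The Schwarzian derivative embeds it as a bounded domain
in a Banach space, and the projection $\MM\to\TT$ is holomorphic. This projection has
a continuous section that sends the identity to $0$ \cite{DE}.

A holomorphic map $X\to\TT$ is the same as a family $F_x\in\TT$ such that $F_x(z)$
is holomorphic in $x$ for each $z$. It defines a family of closed disks
$$
  K_x=\C\sm F_x(\De^*)
$$
whose boundaries move holomorphically. Here is the correspondence of \cite{FL}
in the case that we need.

\begin{lemma}\label{dictionary}
Let $x\mapsto F_x$ be a holomorphic map $X\to\TT$, and let
$h_x=F_x\circ F_{x_0}^{-1}$.
\begin{enumerate}
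\item The motion $h$ of $F_{x_0}(\overline{\De^*})$ has trivial monodromy.
\item If $h$ extends to a holomorphic motion of $\hat\C$, then the map lifts
holomorphically to $\MM$.
\item If the map lifts, then for each $w\in K_{x_0}$ there is a holomorphic function
$p:X\to\C$ with $p(x_0)=w$ and $p(x)\in K_x$ for all $x$.
\end{enumerate}
\end{lemma}

\begin{proof}
The injections $z\mapsto F_x(rz)/r$ of $\overline{\De^*}$, $1\le r\le\infty$, give a
homotopy from the family $F_x$ to the constant family. This proves (1).
If $H$ extends $h$ and $\mu_0$ projects to $F_{x_0}$, then the Beltrami forms of
$H_x\circ w^{\mu_0}$ provide a lift. Finally, given a lift $\mu_x$, take
$p(x)=w^{\mu_x}(z)$, where $w^{\mu_{x_0}}(z)=w$.
\end{proof}

We call a function $p$ as in (3) a {\it section} of the family $K_x$.

\subsection{Bordered Riemann surfaces}\label{bordered}
By a {\it bordered surface} we mean the interior $X$ of a compact Riemann surface
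$\bar X$ with non-empty boundary. If $X$ has genus $g$ and $n$ boundary curves, then
its Schottky double $R$ is a closed surface of genus
$$
   d=2g+n-1 .
$$
Let $\sigma$ be the antiholomorphic involution of $R$ that fixes $\di X$. For a
meromorphic function or $1$-form $u$ on $R$, put $u^*=\overline{\sigma^*u}$.
Then $u^*$ is meromorphic, and $u^*=\bar u$ along $\di X$.

On $R$ we will use the Riemann--Roch Theorem and the Mittag-Leffler Theorem
\cite{Fo}. The latter says that a finite collection of principal parts belongs to a
meromorphic function if and only if, after multiplication by any holomorphic
$1$-form, its residues add up to zero.

A function $p\in H^\infty(X)$ has non-tangential limits a.e.\ on $\di X$. They
determine $p$, and the residue formula holds for them. A bounded sequence that
converges locally uniformly in $X$ converges weak-$*$ on $\di X$. Two bounded
holomorphic functions on opposite sides of an arc of $\di X$, with the same limits
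a.e.\ on it, continue each other. See \cite{He}.

\section{$\la$-Lemma over Riemann surfaces}

A Riemann surface of finite topological type is a closed or a bordered surface with
finitely many points (possibly none) removed.

\begin{theorem}\label{main}
Let $(X,x_0)$ be a pointed Riemann surface of finite topological type.
The following are equivalent:
\begin{enumerate}
\item every holomorphic motion over $X$ with trivial monodromy extends to a
holomorphic motion of $\hat\C$ over $X$;
\item every holomorphic map $X\to\TT$ lifts to a holomorphic map $X\to\MM$;
\item $X$ has genus zero, or $X$ is a closed surface with finitely many points removed.
\end{enumerate}
\end{theorem}

Most of the work is to construct a curve in $\TT$ that does not lift. Until
Proposition \ref{planar}, $X$ is a bordered surface of genus $g\ge1$.

We first need a branched covering $X\to\De$ of degree at most $d$. We follow Ahlfors'
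construction \cite{A}, which gives degree at most $d+1$, and gain one with the
Fenchel--Bunt refinement of Carath\'eodory's theorem on convex hulls \cite{Fe,Bu}.
Gabard \cite{Ga} proved the better bound $g+n$, which we will not need.

\begin{lemma}\label{covering}
There are a meromorphic function $f$ and a holomorphic $1$-form $\eta\neq0$ on $R$
such that:
\begin{enumerate}
\item $|f|<1$ on $X$, $|f|=1$ on $\di X$, and $f(x_0)=0$;
\item if $p\in H^\infty(X)$, $p(x_0)=0$ and $p=f\bar p$ a.e.\ on $\di X$, then $p=0$;
\item $\bar\eta=f\eta$ along $\di X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a basis $\omega_1,\dots,\omega_d$ of holomorphic $1$-forms on $R$ with
$\omega_j^*=\omega_j$, and a smooth positively oriented tangent field $v$ along
$\di X$. Define
$$
  e:\di X\to\R^d,\qquad e(b)=\bigl(\omega_1(v(b)),\dots,\omega_d(v(b))\bigr).
$$
Since $\int_{\di X}\omega_j=0$, the origin lies in the convex hull of $e(\di X)$.
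So there are distinct points $b_i\in\di X$ and a relation
\begin{equation}\label{relation}
   \sum_{i=1}^{N} m_i\,e(b_i)=0,\qquad m_i>0 .
\end{equation}
Choose one with the smallest $N\ge1$. Every linear relation among these $e(b_i)$ is
proportional to (\ref{relation}). Otherwise we could subtract a multiple of it from
(\ref{relation}) and obtain a shorter positive relation. In particular, $N\le d+1$.

Suppose that $N=d+1$. Then any $d$ of the vectors $e(b_i)$ form a basis. Let
$$
   C_i=\Bigl\{-\sum_{j\ne i}t_j\,e(b_j):\ t_j\ge0\Bigr\}.
$$
This cone contains $e(b_i)$ in its interior and does not contain $e(b_j)$ for
$j\ne i$. Its boundary misses $e(\di X)$, since a point $e(b)\in\di C_i$ would give a
positive relation with at most $d$ terms. Hence the component of $\di X$ through
$b_i$ is mapped into $C_i$, and it contains no other $b_j$. It follows that
$n\ge d+1=2g+n$, which contradicts $g\ge1$. Thus
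$$
   N\le d .
$$

Near $b_i$ choose a coordinate $\xi_i$, vanishing at $b_i$, in which $X$ is the upper
half-plane, $\sigma$ is the complex conjugation, and $v(b_i)=\di/\di\xi_i$.
By (\ref{relation}), there is a meromorphic function $\tau$ on $R$ with principal parts
$-m_i/\xi_i$ and no other poles. Replacing it by $(\tau+\tau^*)/2$, we make it real on
$\di X$. The harmonic function $\Im\tau$ has non-negative lower limits at all points
of $\di X$, so it is positive on $X$. Therefore
$$
   f=\frac{\tau-\tau(x_0)}{\tau-\overline{\tau(x_0)}}
$$
satisfies (1), and $f^*=1/f$.

Since the relation (\ref{relation}) is unique up to a factor, the functions with at
most simple poles at the $b_i$ and no other poles are spanned by $1$ and $\tau$.
The polar divisor $D$ of $f$ is linearly equivalent to $\sum b_i$. So $\deg D=N$, and
the functions with poles bounded by $D$ are spanned by $1$ and $f$.

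A function $p$ as in (2) continues to $\sigma(X)$ as $fp^*$, with poles bounded by $D$.
Hence $p=c+c'f$. We have $c=p(x_0)=0$, and the boundary condition gives $c'=\bar c=0$.

By Riemann--Roch, the holomorphic $1$-forms that vanish on $D$ form a space of
dimension $d+1-N\ge1$. The zero divisor of $f$ is $\sigma(D)$, so
$\eta\mapsto\eta^*/f$ is an antilinear involution of this space. Any non-zero fixed
vector satisfies (3).
\end{proof}

By (3), for every bounded function $u$ on $\di X$ we have
\begin{equation}\label{pairing}
  \int_{\di X}(u-f\bar u)\,\eta=2i\,\Im\int_{\di X}u\,\eta .
\end{equation}
In particular,
\begin{equation}\label{cokernel}
  \int_{\di X}(p-f\bar p)\,\eta=0\qquad\text{for all } p\in H^\infty(X).
\end{equation}
This is the obstruction that we will use. The next lemma provides boundary data that
violate it.

\begin{lemma}\label{data}
There is a meromorphic function $q$ on $R$, whose only pole in $\bar X$ is $x_0$,
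such that $q=-f\bar q$ on $\di X$ and $\int_{\di X}q\,\eta\ne0$.
\end{lemma}

\begin{proof}
By Riemann--Roch, any principal part at $x_0$ belongs to a meromorphic function whose
only other pole is at $\sigma(x_0)$. Choose such a function $r$ with
$\Res_{x_0}r\eta=1$, and put $q=r-fr^*$. On $\di X$ we have $q=r-f\bar r=-f\bar q$,
and (\ref{pairing}) gives $\int_{\di X}q\,\eta=4\pi i$.
\end{proof}

We now describe the fibers. Fix an integer $k\ge1$. For $\eps>0$ put
$\rho=1-\eps^{3/2}$, and consider the Laurent polynomials
$$
   F_{a,b}(z)=z+\rho\,\frac az+\eps\,\frac b{z^{2k}} .
$$
Call a pair $(a,b)$ {\it flat} if $|a|=1$ and $b=a^kq$ for a number $q$ with
$q=-a\bar q$. The divided difference of $F_{a,b}$ is
$$
  Q=\frac{F_{a,b}(z)-F_{a,b}(z')}{z-z'}=1-\rho\,\zeta-\eps\,bS,
$$
where
$$
  \zeta=\frac a{zz'},\qquad S=\sum_{j=1}^{2k}z^{-j}(z')^{j-2k-1}.
$$

\begin{lemma}\label{injective}
Let $z,z'\in\T$.
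\begin{enumerate}
\item If $(a,b)$ is flat, then $|\Re(bS)|\le k(2k+1)\,|b|\,|1-\zeta|$.
\item For each $C$ there is $\eps_0>0$ with the following property. If $\eps<\eps_0$,
$|a|\le1$ and $|\Re(bS)|\le C\sqrt{1-\Re\zeta}$, then $\Re Q>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\bar S=(zz')^{2k+1}S$, and for a flat pair $\bar b=-a^{-2k-1}b$. Hence
$$
  2\Re(bS)=bS\,(1-\zeta^{-2k-1}).
$$
Since $|S|\le2k$, this gives (1). Under the assumptions of (2),
$$
  \Re Q\ge\eps^{3/2}+\rho\,(1-\Re\zeta)-C\eps\sqrt{1-\Re\zeta}
       \ge\eps^{3/2}-\frac{C^2\eps^2}{4\rho},
$$
which is positive for small $\eps$.
\end{proof}

Let $P$ be the real polynomial defined by $P\bigl((s+s^{-1})^2\bigr)=s^{2k}+s^{-2k}$.
Taking $s=i$, we see that $P(0)=2(-1)^k\ne0$.

\begin{lemma}\label{shape}
Let $(a,a^kq)$ be flat, with $|q|\le M$. For small $\eps$, every point
$w\in\C\sm F_{a,a^kq}(\De^*)$ satisfies $|w|\le3$ and
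$$
   w-a\bar w=\eps\,q\,P\Bigl(\tfrac14|w+a\bar w|^2\Bigr)+O(\eps^{3/2}),
$$
where the constant depends only on $k$ and $M$.
\end{lemma}

\begin{proof}
The set $K=\C\sm F_{a,a^kq}(\De^*)$ is compact, and its boundary lies in the image
of $\T$. This gives $|w|\le3$. Choose $c$ with $c^2=a$. Then $q=i\theta c$ with
$\theta$ real, and
$$
   c^{-1}F_{a,a^kq}(cs)=s+\rho\,s^{-1}+i\eps\theta\,s^{-2k}.
$$
Write $w=c(t+iu)$ with $t,u$ real. If $w$ is the image of $cs\in\T$, then
$$
  t=s+s^{-1}+O(\eps),\qquad u=\eps\theta\Re s^{2k}+O(\eps^{3/2}),
$$
and therefore
\begin{equation}\label{graph}
   u=\tfrac12\,\eps\theta\,P(t^2)+O(\eps^{3/2}).
\end{equation}
Each point of $K$ lies on a segment $\{t=\mathrm{const}\}$ with both ends in $\di K$.
So (\ref{graph}) holds throughout $K$. It remains to note that $w-a\bar w=2icu$ and
$|w+a\bar w|=2|t|$.
\end{proof}

Take $f$, $\eta$ and $q$ from Lemmas \ref{covering} and \ref{data}. Choose $k$ so large
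that $\beta=f^kq$ is holomorphic on $\bar X$ and vanishes at $x_0$. Define
\begin{equation}\label{motion}
   F_x(z)=z+\rho\,\frac{f(x)}z+\eps\,\frac{\beta(x)}{z^{2k}},\qquad x\in\bar X .
\end{equation}

\begin{theorem}\label{nosection}
For all small $\eps>0$, formula (\ref{motion}) defines a holomorphic map $X\to\TT$
with $F_{x_0}=\mathrm{id}$. The family of disks $K_x=\C\sm F_x(\De^*)$ has no section
$p$ with $p(x_0)=0$.
\end{theorem}

\begin{proof}
For $x\in\di X$ the pair $(f(x),\beta(x))$ is flat, and $|1-\zeta|^2=2(1-\Re\zeta)$
when $z,z'\in\T$. By Lemma \ref{injective}, $\Re Q>0$ on $\di X\times\T\times\T$ for
small $\eps$. The function $Q$ is holomorphic in $x$, $1/z$ and $1/z'$. By the Maximum
Principle in each variable, $\Re Q>0$ for all $x\in\bar X$ and
$z,z'\in\overline{\De^*}$. So $F_x$ is injective on $\overline{\De^*}$, and its
derivative does not vanish on $\T$. It is therefore conformal in a neighborhood of
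$\overline{\De^*}$, and it belongs to $\TT$. Clearly $F_{x_0}=\mathrm{id}$.

Suppose that sections $p_\eps$ with $p_\eps(x_0)=0$ exist for a sequence $\eps\to0$.
They are uniformly bounded. By the Hurwitz Theorem, the set
$\{(x,w):w\in K_x\}$ is closed in $\bar X\times\C$. Hence the boundary values of
$p_\eps$ also lie in the disks $K_x$. By Lemma \ref{shape},
\begin{equation}\label{RH}
   p_\eps-f\bar p_\eps=\eps\,q\,P\Bigl(\tfrac14|p_\eps+f\bar p_\eps|^2\Bigr)
   +O(\eps^{3/2})\qquad\text{a.e.\ on }\di X .
\end{equation}
In particular, $p_\eps-f\bar p_\eps=O(\eps)$. So any locally uniform limit $p$ of the
$p_\eps$ satisfies $p=f\bar p$ on $\di X$ and $p(x_0)=0$. By Lemma \ref{covering}(2),
$p_\eps\to0$ locally uniformly in $X$.

Let us show that $p_\eps\to0$ in $L^2(\di X)$ as well. Since $f:X\to\De$ is proper,
the form $df/(if)$ is a smooth positive length element on $\di X$. We have
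$\bar p_\eps=p_\eps/f+O(\eps)$ there, so
$$
  \int_{\di X}|p_\eps|^2\,\frac{df}{if}
  =\int_{\di X}p_\eps^2\,\frac{df}{if^2}+O(\eps).
$$
The last integral is a sum of residues at the zeros of $f$, so it tends to $0$.

Now multiply (\ref{RH}) by $\eta/\eps$ and integrate over $\di X$. The left side gives
$0$ by (\ref{cokernel}). The right side tends to $P(0)\int_{\di X}q\,\eta$, which is
not zero. This is a contradiction.
\end{proof}

\begin{note}\rm
For the surface (\ref{torus}), the double is the genus two curve with the same
equation, and $y=\la^3\bar y$ on $\di X$. The conclusions of Lemmas \ref{covering}
and \ref{data} hold with
$$
  f=\la,\qquad \eta=i\,\frac{d\la}{y},\qquad q=\frac{iy}{\la},\qquad
  \int_{\di X}q\,\eta=-4\pi i .
$$
Taking $k=1$, we get the motion (\ref{example}).
\end{note}

\begin{corollary}\label{finite}
Over every pointed bordered surface of positive genus there is a holomorphic motion
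of a finite set $E\subset\T$ that cannot be extended to the point $0$. It has trivial
monodromy. Moreover, it is the restriction of a family of quasiconformal maps of
$\hat\C$ that starts at the identity and whose Beltrami forms depend continuously on
$x$ in the $L^\infty$-norm.
\end{corollary}

\begin{proof}
Restrict the motion of Theorem \ref{nosection} to the set $E_j$ of $2^j$-th roots of
unity. The monodromy is trivial by Lemma \ref{dictionary}(1). The continuous section of
$\MM\to\TT$ provides the quasiconformal family.

Suppose that for every $j\ge2$ the motion of $E_j$ extends to $0$ by a holomorphic map
$p_j:X\to\hat\C$. These maps avoid three disjoint holomorphic graphs, so by Montel's
Theorem a subsequence converges to a map $p$ with $p(x_0)=0$. For $z\in\T$ choose
$z_j\in E_j$ with $z_j\to z$. The meromorphic functions $p_j(x)-F_x(z_j)$ have no zeros,
and their limit $p(x)-F_x(z)$ is non-zero at $x_0$. By the Hurwitz Theorem, $p(x)$
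never meets $F_x(\T)$. Since $X$ is connected, $p(x)$ stays inside this curve.
This contradicts Theorem \ref{nosection}.
\end{proof}

We turn to genus zero. The proof below is Chirka's \cite{C}; see \cite{GJW} for an
exposition in the case of the disk.

\begin{prop}\label{planar}
Over any Riemann surface $X$ of genus zero, every holomorphic motion with trivial
monodromy extends to a holomorphic motion of $\hat\C$.
\end{prop}

\begin{proof}
By Koebe's Theorem, we may assume that $X\subset\hat\C$ and $x_0=\infty$. Normalize
the motion $h$. If $X=\hat\C$, then $h$ is constant, so assume that $X\neq\hat\C$.

Fix distinct points $e_1=0$, $e_2=1$, $e_3,\dots,e_m$ of $E\cap\C$, and a smoothly
bounded domain $Y\Subset X$ that contains $x_0$. The complement of $Y$ in $\hat\C$ is a
finite union of closed disks. The map $X\to M_{0,m+1}$ given by these points and
$\infty$ is null-homotopic on the boundary of each of these disks, so its restriction to
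$\bar Y$ extends over them. Thus there are smooth functions $u_j:\hat\C\to\C$ with
disjoint graphs such that $u_j(x)=h_x(e_j)$ on $Y$.

Let $\chi$ be a smooth function on $\C$ with $\chi(0)=1$, whose support is so small
that $\chi(u_i-u_j)=0$ for $i\ne j$. Put
$$
   \Psi(x,w)=\sum_j\chi\bigl(w-u_j(x)\bigr)\,\frac{\di u_j}{\di\bar x}(x).
$$
This function is bounded, is uniformly Lipschitz in $w$, and vanishes for $x\in Y$.
By the Schauder Theorem, for each $z\in\C$ the equation
$$
   w=z+\CC\bigl[\Psi(\cdot,w(\cdot))\bigr]
$$
has a continuous solution $w_z:\hat\C\to\C$. It is holomorphic on $Y$, and
$w_z(x_0)=z$.

The difference $u$ of solutions for $z$ and $z'$ satisfies $\bar\di u=\alpha u$, where
$\alpha$ is bounded and has compact support. By Liouville's Theorem,
$u=(z-z')\exp(\CC\alpha)$. So the solutions are unique and have disjoint graphs. Also
$w_{e_j}=u_j$, because $u_j$ solves the equation. Hence $z\mapsto w_z(x)$, together with
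the fixed point $\infty$, is a holomorphic motion of $\hat\C$ over $Y$. It agrees with
$h$ at the points $e_j$.

Now let the domains $Y$ exhaust $X$, and let the finite sets increase to a dense subset
of $E$. By the Qc $\la$-lemma, the resulting normalized motions have locally bounded
dilatations. Hence a subsequence converges to a holomorphic motion of $\hat\C$ over $X$.
It agrees with $h$ on a dense subset of $E$, and by continuity on all of $E$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
$(3)\Rightarrow(1)$. In genus zero this is Proposition \ref{planar}. On a closed
surface with finitely many punctures, bounded holomorphic functions are constant. So
the lifts to the bounded domains $\TT_{0,n}$ are constant, and the normalized motion
does not move any point.

$(1)\Rightarrow(2)$. This follows from parts (1) and (2) of Lemma \ref{dictionary}.

$(2)\Rightarrow(3)$. If (3) fails, then $X$ is a bordered surface $X'$ of positive genus
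with finitely many points removed. Restrict to $X$ the map $X'\to\TT$ of Theorem
\ref{nosection}. If it had a lift, then Lemma \ref{dictionary}(3) would give a section
$p$ over $X$ with $p(x_0)=0$. Being bounded, $p$ would extend to a section over $X'$,
which is impossible.
\end{proof}

\begin{note}\rm
For surfaces of infinite type, which we do not classify, the genus alone does not
decide the question. Take Myrberg's example, the double cover of $\De$ branched over a
sequence $c_j$ with $\sum(1-|c_j|)=\infty$. For a bounded holomorphic function on it, the
squared difference of the values on the two sheets vanishes at all $c_j$, and hence
identically. So every normalized motion with trivial monodromy descends to $\De$, where
it extends by Slodkowski's $\la$-lemma. Yet this surface has infinite genus.
\end{note}

\section{Application to higher-dimensional parameter spaces}

\subsection{Balls and polydisks}
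It has long been known that Slodkowski's $\la$-lemma can fail over a simply connected
manifold of dimension at least two. The classical examples are Teichm\"uller spaces,
whose universal curves have very few holomorphic sections \cite{H,EK}. See \cite{DFM}
for examples over some other domains. We are not aware of earlier examples over the
most direct analogues of the disk.

\begin{theorem}\label{main2}
For every $m\ge2$, both the ball and the polydisk in $\C^m$ carry a holomorphic motion
of $\T$ that cannot be extended to the point $0$.
\end{theorem}

\subsection{Proof of Theorem \ref{main2}}
Let $B=\{|\la_1|^2+|\la_2|^2<2\}$, so that $\De^2\subset B$. We use (\ref{motion})
with $k=1$, with the base point $0$, and with
$$
   f=\la_1\la_2,\qquad \beta=i(\la_1^3+\la_2^3).
$$
On the torus $\T^2$ the function $q=\beta/f=i(\la_1^2\bar\la_2+\bar\la_1\la_2^2)$
satisfies $q=-f\bar q$. So the pairs $(f,\beta)$ are flat there.

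\begin{lemma}\label{ball}
For small $\eps$, the maps $F_\la$ are injective on $\overline{\De^*}$ for all
$\la\in\bar B$.
\end{lemma}

\begin{proof}
By the Maximum Principle, it is enough to show that $\Re Q>0$ for $\la\in\di B$ and
$z,z'\in\T$. Choose $\la'\in\T^2$ with $\la_j=|\la_j|\la_j'$. Put $\zeta=f(\la)/(zz')$
and $\zeta'=f(\la')/(zz')$. Since $1$ lies between $|\la_1|$ and $|\la_2|$, we have
$$
  |\la-\la'|^2\le(|\la_1|-|\la_2|)^2=2(1-|\zeta|)\le2(1-\Re\zeta).
$$
Also $|\zeta-\zeta'|=1-|\zeta|\le|1-\zeta|$, so
$$
  |1-\zeta'|\le2|1-\zeta|\le2\sqrt{2(1-\Re\zeta)} .
$$
Lemma \ref{injective}(1) at the point $\la'$ now gives
$|\Re(\beta(\la)S)|\le C\sqrt{1-\Re\zeta}$ with an absolute constant $C$.
Lemma \ref{injective}(2) completes the proof.
\end{proof}

\begin{lemma}\label{bidisk}
For small $\eps$, the family $K_\la$ has no section $p$ over $\De^2$ with $p(0)=0$.
\end{lemma}

\begin{proof}
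Suppose that sections $p_\eps$ exist for a sequence $\eps\to0$. Their radial limits
exist a.e.\ on $\T^2$ \cite{Ru}. As before, they satisfy (\ref{RH}), now with
$P(t)=t-2$. Pass to a subsequence that converges weak-$*$ on $\T^2$, and hence locally
uniformly in $\De^2$, to a function $p$. Then $p=f\bar p$ on $\T^2$ and $p(0)=0$.
Comparing Fourier coefficients, we find that $p=c\la_1+\bar c\la_2$ for some $c\in\C$.

Up to an error $O(\eps)$, the norm $\|p_\eps\|^2_{L^2(\T^2)}$ equals the Taylor
coefficient of $\la_1\la_2$ in $p_\eps^2$. So it tends to $2|c|^2=\|p\|^2_{L^2(\T^2)}$,
and therefore $p_\eps\to p$ in $L^2(\T^2)$. Dividing (\ref{RH}) by $\eps$, we see that
$(p_\eps-f\bar p_\eps)/\eps$ converges in $L^2(\T^2)$ to
$$
  q\,(|p|^2-2)=i\bigl(\la_1^2\bar\la_2+\bar\la_1\la_2^2\bigr)
  \bigl(2|c|^2-2+c^2\la_1\bar\la_2+\bar c^2\bar\la_1\la_2\bigr).
$$
The Fourier spectrum of $p_\eps-f\bar p_\eps$ lies in the union of $\Z_{\ge0}^2$ and
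$(1,1)-\Z_{\ge0}^2$. This set contains neither $(3,-2)$ nor $(2,-1)$. The coefficients
of the limit at these two frequencies are $ic^2$ and $2i(|c|^2-1)$, and they cannot both
vanish.
\end{proof}

Let $V\subset\C^m$ be the unit polydisk or the ball of radius $\sqrt2$ centered at $0$.
The projection to the first two coordinates maps $V$ into $B$. So Lemma \ref{ball}
defines a holomorphic motion of $\T$ over $V$. An extension of it to the point $0$ would
stay inside the moving curve. Its restriction to $\De^2\times\{0\}\subset V$ would then
be a section, contrary to Lemma \ref{bidisk}. This proves Theorem \ref{main2}. \qed

\end{document}
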